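\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\setlist[enumerate,1]{label={(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition for exponential convergence
in the growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the growth-fragmentation equations whose solutions approach an
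asymptotic profile exponentially fast in a weighted total variation norm. The
coefficients need only be measurable and locally bounded. Convergence holds
exactly when the equation is irreducible, the Malthus exponent exceeds the
growth rate at the boundary, and the growth time lost at a division has a
spread-out law. We compute the best essential growth bound over all weights,
and classify the behaviour when the last condition fails. As applications, we
settle a question of Villemonais and Watson on the critical case of linear
growth, and we lower their threshold $3+2\sqrt2$ to the optimal value
$3-2\sqrt2$ when growth is sublinear.
\end{abstract}

\tableofcontents

\section{Introduction}

A population of cells which grow steadily and divide at random is expected to
forget its initial state. After rescaling by an exponential factor, its size
distribution should converge to a fixed profile. Many sufficient conditions are
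known for this convergence to be exponentially fast. The aim of this paper is to
find the exact one.

The mean behaviour of the population is described by the
\emph{growth-fragmentation equation}
\begin{equation}\label{e:gfe}
 \partial_tT_tf=T_t\cA f,\qquad
 \cA f(x)=\frac{\partial f}{\partial s}(x)+kf(x)-K(x)f(x),\qquad
 kf(x)=\int_{(0,x)}f(y)\,k(x,\dd y),
\end{equation}
which we take in the general form of Villemonais and Watson \cite{VW}. A cell
needs time $s(y)-s(x)$ to grow from size $x$ to size $y$, where
$s\colon(0,\infty)\to\R$ is continuous and strictly increasing and
$s(\infty)=\infty$. A growth speed $c$ corresponds to $s(x)=\int_1^x\dd y/c(y)$.
A cell of size $x$ is removed at rate $K(x)$, and gives rise to smaller cells
at rate $k(x,\dd y)$. Our only standing assumptions are that $K$ is Borel and
locally bounded, and that $\sup_{x\in[a,b]}k(x,[a,x))<\infty$ for $0<a<b$.
For functions of size, the terms `almost everywhere', `absolutely continuous'
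and `Lipschitz' refer to the coordinate $s$.

We let $T$ be the semigroup given by the Dyson--Phillips series of
\eqref{e:gfe}; see section~\ref{s:semigroup}. Under Assumption~1 of \cite{VW},
which we do not need, it is the unique solution constructed there.

Three properties of the coefficients will matter. Put
$N(\dd x,\dd y)=s(\dd x)k(x,\dd y)$. The first property is
\emph{irreducibility}, which is Assumption~2 of \cite{VW}:
\begin{equation}\tag{I}\label{I}
 N(\{(x,y):y<a<x\})>0\quad\text{for every }a>0.
\end{equation}

The second compares two growth rates. Let $\cW$ be the set of positive, locally
absolutely continuous functions $\psi$ such that $k\psi$ is locally integrable.
With $\inf\emptyset=\infty$, define the \emph{Malthus exponent} and the
\emph{growth rate at the boundary} by
\begin{align*}
 \lambda&=\inf\{q:\ \cA\psi\le q\psi\text{ a.e., for some }\psi\in\cW\},\\
 \lambda_\infty&=\inf\{q:\ \cA\psi\le q\psi\text{ a.e.\ outside a compact
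 subset of $(0,\infty)$, for some }\psi\in\cW\}.
\end{align*}
Our $\lambda$ is the $-\lambda_0$ of \cite{VW}.

The third concerns the \emph{delay} $s(x)-s(y)$, the time which a daughter of
size $y$ needs to regain the size $x$ of her mother. When $N\neq0$, let $\Pi$
be the law of the delay under a probability measure equivalent to $N$. Only the
null sets of $\Pi$ play a role. As usual, $\Pi$ is \emph{spread out} if some
convolution power $\Pi^{*n}$ is not singular with respect to Lebesgue measure.

A \emph{weight} is a positive Borel function $\psi$ such that $\psi$ and
$1/\psi$ are locally bounded. We write $\|f\|_\psi=\sup|f|/\psi$. Our main
result is the following.

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Condition \eqref{I} holds, $\lambda_\infty<\lambda$, and $\Pi$ is spread out.
\item There are a weight $\psi$, a positive function $\varphi$ with
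$\|\varphi\|_\psi<\infty$, a measure $m$ of full support with $m(\psi)<\infty$,
and constants $\rho\in\R$ and $C,\gamma>0$ such that
\begin{equation}\label{e:conv}
 \bigl|e^{-\rho t}T_tf(x)-\varphi(x)m(f)\bigr|\le Ce^{-\gamma t}\psi(x),
 \qquad t\ge0,\ x>0,\ |f|\le\psi.
\end{equation}
\item Condition \eqref{I} holds, and there are a compact interval $J$ with
non-empty interior, a bounded $\varphi\colon J\to(0,\infty)$, a finite measure
$m\ne0$ on $J$, and constants $\rho\in\R$ and $C,\gamma>0$ such that
$|e^{-\rho t}T_t(x,B)-\varphi(x)m(B)|\le Ce^{-\gamma t}$ for all $t\ge0$,
$x\in J$ and Borel $B\subset J$.
\end{enumerate}
In that case $\rho=\lambda$, and in (b) we have $T_t\varphi=e^{\lambda t}\varphi$
and $mT_t=e^{\lambda t}m$. Moreover (b) holds for every $\psi\in\cW$ which
satisfies $\cA\psi\le q\psi$ outside a compact set, for some $q<\lambda$.
\end{theorem}

We next ask how fast the convergence can be. Say that $T$ has an
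\emph{expansion of order $q$} in the weight $\psi$ if
\[
 \Bigl|T_tf(x)-\sum_{j=1}^nt^{n_j}e^{w_jt}\varphi_j(x)m_j(f)\Bigr|\le Ce^{qt}\psi(x),
 \qquad t\ge0,\ x>0,\ |f|\le\psi,
\]
for finitely many integers $n_j\ge0$, complex numbers $w_j$, complex functions
with $\|\varphi_j\|_\psi<\infty$ and complex measures with $|m_j|(\psi)<\infty$.
Let $\omega_{\rm ess}$, the best essential growth bound, be the infimum of the
orders of all expansions in all weights. Let $U_{xz}(\dd t)$ be the flux through
size $z$ at time $t$, starting from one cell of size $x$; it is defined in
section~\ref{s:semigroup}. Let $\lambda_{\rm s}$ be the supremum over $x,z$ of
the abscissa of convergence of the Laplace transform of the singular part of
$U_{xz}$.

\begin{theorem}\label{t:ess}
If \eqref{I} holds and $\lambda<\infty$, then
$\omega_{\rm ess}=\max(\lambda_\infty,\lambda_{\rm s})$. If $\psi\in\cW$ and
$\cA\psi\le q_0\psi$ outside a compact set, then $T$ has expansions in the weight
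$\psi$ of every order $q>\max(q_0,\lambda_{\rm s})$. If $\Pi$ is absolutely
continuous, then $\lambda_{\rm s}=-\infty$.
\end{theorem}

Thus no weight allows $\gamma>\lambda-\max(\lambda_\infty,\lambda_{\rm s})$ in
\eqref{e:conv}, and any smaller rate is obstructed by at most finitely many modes.

When $\Pi$ is not spread out, it still determines the behaviour. Recall that
$\Pi$ is \emph{lattice} if it is carried by $d\Z$ for some $d>0$, the largest
such $d$ being its span. It satisfies \emph{Cram\'er's condition} if
$\limsup_{\theta\to\infty}|\int e^{i\theta t}\Pi(\dd t)|<1$.

\begin{theorem}\label{t:weak}
Assume \eqref{I}, and let $\psi\in\cW$ satisfy $\cA\psi\le q\psi$ outside a
compact set, with $q<\lambda$. There are a positive function $\varphi$ and a
measure $m$ of full support with the following properties.
\begin{enumerate}
\item $e^{-\lambda t}T_tf(x)\to\varphi(x)m(f)$ for all $x$ and all continuous,
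compactly supported $f$ if and only if $\Pi$ is not lattice.
\item There is $\gamma>0$ such that the error in (i) is $O(e^{-\gamma t})$ for
each $x$ and each compactly supported Lipschitz $f$ if and only if $\Pi$
satisfies Cram\'er's condition.
\item If $\Pi$ is lattice with span $d$, then \eqref{e:conv} holds with
$\rho=\lambda$ and with $m$ replaced by $m_{s(x)+t}$. Here $(m_y)_{y\in\R}$ is a
$d$-periodic family of measures with average $m$, and $m_y$ is carried by
$s^{-1}(y+d\Z)$.
\end{enumerate}
\end{theorem}

The inequality $\lambda_\infty<\lambda$ is variational, but it can be decided
exactly in cases which were open. Consider a self-similar kernel,
\begin{equation}\label{e:ss}
 \cA f(x)=c(x)f'(x)+K(x)\Bigl(\int_{(0,1)}f(ux)\,p(\dd u)-f(x)\Bigr),\qquad K\ge0,
\end{equation}
and write $p_\alpha=\int u^\alpha p(\dd u)$. For $c(x)=x$ and $p(\dd u)=2\dd u$,
section~3.1.3 of \cite{VW} proves exponential convergence when
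$\limsup_{x\to0}K(x)<2<\liminf_{x\to\infty}K(x)$, and asks whether this is sharp.

\begin{proposition}\label{p:crit}
Let $c(x)=x$ and $p(\dd u)=2\dd u$. Then Theorem~\ref{t:main}(b) holds with
$\rho=1$ if and only if there are $\delta,C>0$ such that
\begin{equation}\label{e:avg}
\begin{aligned}
 \int_x^{x'}K(v)\frac{\dd v}{v}&\le(2-\delta)\ln\frac{x'}x+C
   &&\text{for }0<x\le x'\le1,\\
 \int_x^{x'}K(v)\frac{\dd v}{v}&\ge(2+\delta)\ln\frac{x'}x-C
   &&\text{for }1\le x\le x'.
\end{aligned}
\end{equation}
\end{proposition}

Here $\rho=1$ is the growth rate of total mass. For this exponent, the condition
of \cite{VW} is therefore necessary when $K$ has limits at $0$ and $\infty$, and
in general the limits must be replaced by uniform averages. It is not necessary
for convergence with a smaller exponent (Remark~\ref{r:ex}).

\begin{proposition}\label{p:sub}
In \eqref{e:ss}, let $p$ be finite with $p_1=1$. Assume \eqref{I}, that
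$\int_0^1K(x)/c(x)\,\dd x<\infty$, that $c(x)/x\to0$ as $x\to\infty$, and that
\[
 \liminf_{x\to\infty}\frac{xK(x)}{c(x)}>\ell_*:=\sup_{\beta>0}\frac{\beta}{p_{-\beta}-1}.
\]
Then Theorem~\ref{t:main}(b) holds with $\rho>0$ and $\psi(x)=1+x^\alpha$, for
every $\alpha>1$. For no $p$ can $\ell_*$ be replaced by a smaller non-negative
number.
\end{proposition}

For $p(\dd u)=2\dd u$ we get $\ell_*=3-2\sqrt2$, and for equal mitosis
$\ell_*\approx0.335$. The thresholds in the introduction of \cite{VW}, which do
not use sublinearity of $c$, are $3+2\sqrt2$ and about $3.86$.

\paragraph*{Comparison with the literature}
The closest result is \cite[Theorem~3]{VW}, the general form of Theorem~2 there.
It derives \eqref{e:conv} from irreducibility, a Lyapunov inequality, a bound on
the kernel near $0$ and one of two Doeblin-type hypotheses. Its conclusion
implies (c), so it is contained in Theorem~\ref{t:main}. We dispense with the
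bound near $0$, replace the Doeblin hypotheses by the exact condition on $\Pi$,
and show that the Lyapunov inequality is necessary. Both Doeblin hypotheses fail
when $K$ in \eqref{e:ss} vanishes on a dense open set, which
Propositions~\ref{p:crit} and~\ref{p:sub} do not treat alike: the first allows
it, and the second allows it on any bounded range of sizes. Other sufficient
conditions are in \cite{BG,CGY,MS}. We do not revisit the uniqueness theorem of
\cite{VW}, and our constants $C,\gamma$ are not explicit.

Renewal at the return times to a fixed size was introduced in this subject by
Bertoin and Watson \cite{BW}. For bounded continuous $c(x)/x$ and kernels with
densities, Bertoin \cite{Ber} characterised convergence without rate through the
return time, and gave a sufficient condition for an exponential rate. Bansaye,
Cloez, Gabriel and Marguet \cite{BCGM} characterised estimates such as
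\eqref{e:conv} for abstract semigroups, by Lyapunov, Doeblin and Harnack-type
inequalities for $T_t$ itself. See also \cite{FGM}, and \cite{Vil} for upper
bounds on essential spectral radii. The condition in Theorem~\ref{t:main}(a)
involves only the coefficients.

Exact criteria in special cases are due to Cavalli \cite{Cav}, for constant $K$
and piecewise linear $c$, and to Maillard and Paquette \cite{MP}, for convergence
without rate. The equation of \cite{MP} is that of Proposition~\ref{p:crit}
conjugated by $x$, so \eqref{e:avg} is also the criterion for an exponential
rate in their model. Periodic behaviour for equal mitosis with linear growth was
established in \cite{BDG,GM}; Theorem~\ref{t:weak}(iii) extends it to all
lattice delays.

Several ideas are borrowed. The rate $\lambda_\infty$ is modelled on Persson's
formula \cite{Per}, and the inequality $\lambda_\infty<\lambda$ is the analogue
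of strong positive recurrence for countable Markov shifts \cite{CS}. The appendix
adapts Stone's decomposition of a renewal measure \cite{St66}. The proof of
Proposition~\ref{p:crit} uses Muckenhoupt's form of Hardy's inequality
\cite{Muc}, and that of Proposition~\ref{p:sub} uses arguments from the
oscillation theory of delay equations \cite{GL}.

\paragraph*{Outline of the paper}
Section~\ref{s:semigroup} constructs $T$ and relates $\lambda$ to return times.
Section~\ref{s:long} states four auxiliary propositions, treats the applications,
and then proves the three theorems. The appendix contains the renewal estimate
behind the expansions.

\section{The semigroup and its passage measures}\label{s:semigroup}

Except in section~\ref{s:app}, we use $s$ as the coordinate. The state space is
then $E=(s(0+),\infty)$, and $\cA f=f'+kf-Kf$. We write
$\wh\nu(w)=\int e^{-wt}\nu(\dd t)$ and
$e_q(x,v)=\exp(-\int_x^v(K+q))$. The constant $C$ may change from line to line.

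\subsection{Paths}

A \emph{path} is a c\`adl\`ag map $X\colon[0,t]\to E$ which increases at unit
speed, apart from finitely many downward jumps, from $x_i$ to $y_i$ say. Its
\emph{delay} is $D=\sum_i(x_i-y_i)$, so that $X_t=X_0+t-D$. It \emph{passes}
$z$ at time $u>0$ if $X_{u-}=z$. We give the paths with $n$ jumps the measure
\begin{equation}\label{e:path}
 \exp\Bigl(-\int_0^tK(X_u)\,\dd u\Bigr)\prod_{i=1}^nN(\dd x_i,\dd y_i),
\end{equation}
and sum over $n\ge0$. Then $T_t(x,\cdot)$ is the image under $X_t$ of this
measure on the paths from $x$ of duration $t$. Likewise, $U_{xz}$ is the image
under the duration $t=z-x+D$ of this measure on the paths which start at $x$
and end by passing $z$. A priori, both may be infinite. The change of variable
$z=x+t-D$ gives
\begin{equation}\label{e:occ}
 \dd t\,T_t(x,\dd z)=\dd z\,U_{xz}(\dd t).
\end{equation}

Jumps at a prescribed time, or from a prescribed point, form a null set. Hence
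\eqref{e:path} factorises when a path is cut at a fixed time or at a passage.
In particular $T$ is a semigroup.

Let $S\subset E$ be finite. Define $T^S_t$ like $T_t$, keeping only the paths
which pass no point of $S$ during $(0,t]$. For $z\in S$, define $H^S_{xz}$ like
$U_{xz}$, keeping only the paths whose first passage through $S$ is the final
one. Put $M=(H^S_{zz'})_{z,z'\in S}$ and
$V=\sum_{n\ge0}M^{*n}=\delta_0I+(U_{zz'})_{z,z'\in S}$. Cutting at the first and
last passages through $S$ gives
\begin{equation}\label{e:dec}
 T_tf(x)=T^S_tf(x)+\sum_{z,z'\in S}\int_{(0,t]}(H^S_{xz}*V_{zz'})(\dd u)\,T^S_{t-u}f(z').
\end{equation}
We write $F_{xz}=H^{\{z\}}_{xz}$. We fix a point $o\in E$, and put
$T^o=T^{\{o\}}$ and $\mu=F_{oo}$.

Under Assumption~1 of \cite{VW}, the solution constructed there is
$e^{bt}hQ_t(f/h)$. Here $Q$ is the semigroup of a non-explosive piecewise
deterministic process with jump kernel $h(y)k(x,\dd y)/h(x)$, whose total rate
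of jumps and killing is $b+K-h'/h$. When $Q$ is expanded over the number of
jumps, the factors $h$ telescope and leave \eqref{e:path}. So that solution
is $T$.

\subsection{Comparison with supersolutions}

\begin{lemma}\label{l:comp}
Let $S$ be finite, possibly empty. Let $\psi\ge0$ be right-continuous, and
locally absolutely continuous apart from jumps at points of $S$. If
$\cA\psi\le q\psi$ a.e., then
\[
 e^{-qt}T^S_t\psi(x)+\sum_{z\in S}\psi(z-)\int_{(0,t]}e^{-qu}H^S_{xz}(\dd u)\le\psi(x).
\]
\end{lemma}

\begin{proof}
Let $\tau(x)\in(0,\infty]$ be the distance from $x$ to the first point of $S$
strictly above it. On $(x,x+\tau(x))$, the derivative of $e_q(x,\cdot)\psi$ is
at most $-e_q(x,\cdot)k\psi$. So $\psi(x)$ is at least the contribution of the
jump-free path to the left-hand side, plus
\[
 \int_0^{t\wedge\tau(x)}e_q(x,x+u)\,k\psi(x+u)\,\dd u.
\]
Apply the same bound inside $k\psi$, with $t-u$ in place of $t$, and iterate.
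This shows that $\psi(x)$ dominates the contribution of the paths with at most
$n$ jumps, for every $n$.
\end{proof}

\begin{remark}
If $\lambda<\infty$, then $T_tf=f+\int_0^tT_u\cA f\,\dd u$ for every compactly
supported Lipschitz $f$. Indeed, let $T^{(n)}$ be the contribution of the paths
with $n$ jumps. Differentiating along the last flow segment and summing gives
\[
 \sum_{j\le n}T^{(j)}_tf=f+\sum_{j\le n}\int_0^tT^{(j)}_u\cA f\,\dd u-\int_0^tT^{(n)}_ukf\,\dd u .
\]
Take $\psi\in\cW$ with $\cA\psi\le q\psi$. Paths from $x$ stay below $x+t$, where
$|\cA f|$ and $k|f|$ are at most $C\psi$. By Lemma~\ref{l:comp} the sums converge
and the last term tends to $0$.
\end{remark}

\subsection{The Malthus exponent}

For a compact interval $J$ with non-empty interior, put
$R_q(x)=\int_0^\infty e^{-qt}T_t\1_J(x)\,\dd t$. Put also
$\varphi_q(x)=\wh F_{xo}(q)$.

\begin{lemma}\label{l:malthus}
Assume \eqref{I}.
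\begin{enumerate}
\item $U_{xz}\ne0$, and hence $F_{xz}\neq0$, for all $x,z$.
\item If $R_q$ is finite at one point, then $R_q\in\cW$ and $\cA R_q=qR_q-\1_J$.
If $\wh\mu(q)<\infty$, then $\varphi_q$ is finite, positive and locally absolutely
continuous, apart from a jump from $1$ to $\wh\mu(q)$ at $o$. Moreover
$k\varphi_q$ is locally integrable and $\cA\varphi_q=q\varphi_q$.
\item For all $x$, $J$ and $o$,
$\lambda=\inf\{q:R_q(x)<\infty\}=\inf\{q:\wh\mu(q)\le1\}>-\infty$.
If $\lambda<\infty$, some $\psi\in\cW$ satisfies $\cA\psi\le\lambda\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set of $z$ with $U_{xz}\ne0$ is an interval containing $(x,\infty)$.
Suppose that its infimum $a$ lies in $E$. By \eqref{I}, there are $z'<a<z$ such
that the jumps from above $z$ to below $z'$ have positive $N$-measure. Appending
one to the paths from $x$ to $z$ gives $U_{xz'}\ne0$, a contradiction.

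(ii) Since $R_q(x)\ge\wh F_{xx'}(q)R_q(x')$, finiteness at one point implies
finiteness everywhere. Positivity follows from (i) and \eqref{e:occ}. Cutting at
the first jump gives, for $x<x'$,
\[
 R_q(x)=e_q(x,x')R_q(x')+\int_x^{x'}e_q(x,v)(kR_q+\1_J)(v)\,\dd v,
\]
and the claims on $R_q$ follow. The function $\varphi_q$ satisfies the same
identity without $\1_J$ when $o\notin(x,x']$. It does so also when $x'=o$, with
$1$ in place of $\varphi_q(o)$. For $x\ne o$, the paths from $o$ which reach $x$
before passing $o$ have positive measure: cut at the last passage through $o$.
So $\varphi_q(x)\le C\wh\mu(q)<\infty$.

(iii) If $\psi\in\cW$ and $\cA\psi\le q\psi$, then Lemma~\ref{l:comp} gives
$R_{q'}<\infty$ for $q'>q$ (take $S=\emptyset$) and $\wh\mu(q)\le1$ (take
$S=\{o\}$). Conversely, if $R_q(x)<\infty$ we may take $\psi=R_q$, and if
$\wh\mu(q)=1$ we may take $\psi=\varphi_q$. If $\wh\mu(q)<1$, then
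$\wh U_{oo}(q)=\sum_{n\ge1}\wh\mu(q)^n<\infty$. As
$\wh U_{oz}(q)e_q(z,o)\le\wh U_{oo}(q)$ for $z<o$, \eqref{e:occ} shows that
$R_q(o)<\infty$ for $J=[o-\eps,o]$, and we again obtain a supersolution. Finally,
$\wh\mu(q)\to\infty$ as $q\to-\infty$, and $\wh\mu(\lambda)\le1$ by monotone
convergence.
\end{proof}

In particular, when $\lambda<\infty$ we have
$\wh U_{xz}(q)=\wh F_{xz}(q)/(1-\wh F_{zz}(q))<\infty$ for $q>\lambda$.

\section{Long time asymptotics}\label{s:long}

The theorems rest on three propositions. The first transfers the properties of
the delay to the return time, and is proved in section~\ref{s:pdelay}.

\begin{proposition}\label{p:delay}
Assume \eqref{I} and $\lambda<\infty$, and let $\tilde\mu$ be a probability
measure equivalent to $\mu$. Then $\tilde\mu$ is spread out if and only if $\Pi$
is. For any real sequence $(\theta_n)$, $e^{i\theta_nt}\to1$ in
$\tilde\mu$-measure if and only if this holds in $\Pi$-measure. Consequently
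$\tilde\mu$ is lattice with span $d$, or satisfies Cram\'er's condition, if and
only if $\Pi$ does.
\end{proposition}

The second turns a Lyapunov inequality into the bounds
\begin{equation}\label{e:taboo}
 T^S_t\psi\le Ce^{qt}\psi,\qquad \wh H^S_{xz}(q)\le C\psi(x),
 \qquad t\ge0,\ x\in E,\ z\in S.
\end{equation}
These persist when $q$ is increased. The proof is in section~\ref{s:preg}.

\begin{proposition}\label{p:reg}
Let $\psi\in\cW$ satisfy $\cA\psi\le q\psi$ outside a compact set.
\begin{enumerate}
\item The bounds \eqref{e:taboo} hold for some finite set $S\ni o$.
\item If \eqref{I} holds and $q<\lambda$, then $\lambda<\infty$,
$\wh\mu(\lambda)=1$, and \eqref{e:taboo} holds for $S=\{o\}$ with some
$r<\lambda$ in place of $q$.
\end{enumerate}
\end{proposition}

In case (ii), $\bar\tau=-\wh\mu'(\lambda)$ is finite and positive, and we define
\begin{equation}\label{e:eig}
 \varphi=\varphi_\lambda,\qquad
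 \Psi_f(w)=\int_0^\infty e^{-wt}T^o_tf(o)\,\dd t\quad(\re w>r),\qquad
 m(f)=\Psi_f(\lambda)/\bar\tau .
\end{equation}
Then $\|\varphi\|_\psi$ and $m(\psi)$ are finite. By \eqref{e:occ} and
Lemma~\ref{l:malthus}, $\varphi>0$ and $m$ has full support.

The third proposition is proved in the appendix. For a matrix $\nu$ of signed
measures, put $\|\nu\|_q=\max_z\sum_{z'}\int e^{-qt}|\nu_{zz'}|(\dd t)$.

\begin{proposition}\label{p:exp}
Suppose that \eqref{e:taboo} holds for a weight $\psi$, and that the singular part
of $M^{*n}$ has $\|\cdot\|_q$-norm less than $1$ for some $n\ge1$. Then $T$ has
expansions in the weight $\psi$ of every order $q'>q$.
\end{proposition}

For the applications we also need a lower bound on $\lambda$. The following is a
version of \cite[Proposition~7(a)]{VW}, which we prove directly in
section~\ref{s:plow}.

\begin{proposition}\label{p:low}
Let $\psi,\xi\in\cW$, with $\xi/\psi\to0$ at both ends of $E$. If
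$\cA\psi\le q_1\psi+C\1_L$ and $\cA\xi\ge q_2\xi$, where $L$ is compact and
$q_1<q_2$, then $\lambda\ge q_2$.
\end{proposition}

\subsection{Applications}\label{s:app}

Here we return to the size variable and consider \eqref{e:ss}. The function $c$
is positive and Borel, $1/c$ is locally integrable and not integrable at infinity,
and $p\neq0$ is finite on $[u,1)$ for every $u>0$. We write
$Pf(x)=\int f(ux)\,p(\dd u)$.

\subsubsection{The delay for self-similar kernels}

\begin{proposition}\label{p:ssdelay}
If $c(ux)\ne uc(x)$ on a set of positive $K(x)\,\dd x\,p(\dd u)$-measure, then
$\Pi$ is not singular. If $K>0$ a.e., then $\Pi$ is spread out, with exactly two
exceptions:
\begin{enumerate}
\item for some $r\in(0,1)$, $p$ is carried by the powers of $r$ and
$c(rx)=rc(x)$ a.e.; then $\Pi$ is lattice;
\item $c(x)=c_0x$ a.e., and the image of $p$ under $u\mapsto-c_0^{-1}\ln u$, which
is then equivalent to $\Pi$, is not spread out.
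\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $u$, the delay $s(x)-s(ux)$ is locally absolutely continuous in $x$,
with derivative $1/c(x)-u/c(ux)$. Lebesgue measure, restricted to the set where
this derivative is non-zero, has an absolutely continuous image. Integrating over
$u$ proves the first claim; compare \cite{PR}.

The set $G$ of $u>0$ for which $s(x)-s(ux)$ is constant in $x$ is a closed
subgroup of $(0,\infty)$. If $K>0$ a.e.\ and $\Pi$ is singular, then $p$ is carried
by $G$. Either $G=r^{\Z}$, which gives (i), or $G=(0,\infty)$, and then $s$ is a
multiple of $\ln x$.
\end{proof}

For example, take $c(x)=x$ and $p=\delta_{1/3}+\delta_{2/3}$. Then $\Pi$ is not
lattice, but it is atomic and so fails Cram\'er's condition. Whenever \eqref{I}
holds and $\lambda_\infty<\lambda$, the solution converges weakly, but neither in
total variation nor at an exponential rate on Lipschitz functions.

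\subsubsection{Sublinear growth: proof of Proposition~\ref{p:sub}}

We use twice the following observation. Let $\psi>0$ be eventually
non-increasing, with $-x\psi'(x)\ge\eps\psi(u_0x)$ for large $x$, where $u_0<1$.
Integrating over $[x,x/\sqrt{u_0}]$ gives
\begin{equation}\label{e:half}
 \psi(\sqrt{u_0}\,x)\le C\psi(x)\quad\text{for large }x.
\end{equation}

\textbf{(1) $\Pi$ is not singular.} We have $K>0$ for large $x$. If $\Pi$ were
singular, Proposition~\ref{p:ssdelay} would give $u<1$ with $c(ux)=uc(x)$ for
a.e.\ large $x$. This contradicts $c(x)/x\to0$.

\textbf{(2) $\lambda_\infty\le0$.} Fix $a>p_0-1$ and $\alpha>1$. Put
$\psi(x)=\exp(a\int_x^1K/c)$ for $x\le1$, as in \cite{VW}, and $\psi(x)=x^\alpha$
for $x\ge1$. This is comparable to $1+x^\alpha$. As $x\to0$ we have
$P\psi/\psi\to p_0$, so $\cA\psi/\psi=K(P\psi/\psi-1-a)\le0$ near $0$. As
$x\to\infty$ we have $P\psi/\psi\to p_\alpha<1$, so $\cA\psi/\psi\le\alpha c(x)/x$
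for large $x$. Hence, for each $q>0$, $\cA\psi\le q\psi$ outside a compact set.

\textbf{(3) $\lambda>0$.} Otherwise Lemma~\ref{l:malthus} gives some $\psi\in\cW$
with
\[
 \psi'\le-(K/c)(P\psi-\psi).
\]
In particular $\psi'\le(K/c)\psi$, so $\psi$ is bounded away from zero on $(0,1]$.
Thus $v(x)=\psi(x)/x$ tends to infinity at $0$. Let $v_*(x)=\inf_{(0,x]}v$. Since
$u\,p(\dd u)$ is a probability measure, $v'\le(K/c)(v-v_*)$. On a component
$(x_1,x_2)$ of $\{v>v_*\}$ the function $v_*$ is constant, so $x_1>0$ and
$v(x_1)=v_*(x_1)$. Gronwall's lemma then gives $v\le v_*$ on the component, which
is absurd.

So $v$ is non-increasing. This gives $P\psi\ge\psi$, hence $\psi'\le0$, hence
$P\psi\ge p_0\psi$, where $p_0>1$. Choose $\ell>\ell_*$ with $xK/c\ge\ell$ for
large $x$. For such $x$,
\[
 w(x):=-\frac{x\psi'(x)}{\psi(x)}\ge\ell\Bigl(\frac{P\psi(x)}{\psi(x)}-1\Bigr)
 \ge\ell\Bigl(1-\frac1{p_0}\Bigr)\frac{P\psi(x)}{\psi(x)}.
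\]
Therefore \eqref{e:half} applies, with any $u_0<1$ such that $p((0,u_0])>0$. It
shows that $\beta=\operatorname{ess\,liminf}_{x\to\infty}w(x)$ is finite. Now
$\liminf_{x\to\infty}\psi(ux)/\psi(x)\ge u^{-\beta}$, so Fatou's lemma gives
$\beta\ge\ell(p_{-\beta}-1)$. This forces $\beta>0$ and $\ell\le\ell_*$, a
contradiction. Theorem~\ref{t:main} now gives the convergence.

\textbf{(4) Optimality.} Let $0<\ell<\ell_*$, and choose $\beta>0$ with
$\ell(p_{-\beta}-1)\le\beta$. Take $c=1$ and $K(x)=\ell/(1+x)$. Then
$\psi(x)=(1+x)^{-\beta}$ satisfies $P\psi\le p_{-\beta}\psi$. So $\cA\psi\le0$
and $\lambda\le0$.

Suppose that some $\psi\in\cW$ satisfies $\cA\psi\le q\psi$ for large $x$, with
$q<0$. Then eventually $\psi'\le q\psi/2-KP\psi$, so $\psi$ is eventually
decreasing and decays exponentially. But \eqref{e:half} applies, with any $u_0$
such that $p([u_1,u_0])>0$ for some $u_1>0$, and it bounds $\psi$ below by a
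power of $x$. This contradiction shows that $\lambda_\infty=\lambda=0$. So
Theorem~\ref{t:main}(b) fails in every weight. \qed

\subsubsection{Linear growth: proof of Proposition~\ref{p:crit}}

We use the coordinate $y=\ln x$, with $o=0$. The function $\xi=e^y$ satisfies
$\cA\xi=\xi$, so $\lambda\le1$. For $\psi=\xi f$, put
\[
 g(y)=2\int_0^\infty e^{-2v}f(y-v)\,\dd v,\qquad \zeta=1-f/g .
\]
Under \eqref{I}, $g$ is finite as soon as $k\psi$ is locally integrable. We have
$g'=2(f-g)=-2\zeta g$, and a direct computation gives
\begin{equation}\label{e:ric}
 \frac{\cA\psi-(1-\theta)\psi}{\xi}=f'+K(g-f)+\theta f
 =g\bigl[(K-2-\theta)\zeta+2\zeta^2+\theta-\zeta'\bigr].
\end{equation}

\textbf{(1) Sufficiency.} Assume \eqref{e:avg}. Then \eqref{I} holds, and $\Pi$
is absolutely continuous. For small $\theta>0$, define
\[
 \zeta(y)=2\theta\int_{-\infty}^ye^{\int_v^y(K-2)}\dd v\quad(y\le0),\qquad
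 \zeta(y)=-\theta-4\theta\int_y^\infty e^{-\int_y^v(K-2)}\dd v\quad(y\ge1),
\]
and interpolate linearly on $[0,1]$. By \eqref{e:avg}, $|\zeta|\le C\theta$.
Moreover $\zeta\ge\theta$ on $(-\infty,0]$ and $\zeta\le-\theta$ on $[1,\infty)$,
and on both half-lines $\zeta'\ge(K-2)\zeta+2\theta$.

Put $g=\exp(-2\int_0^y\zeta)$ and $f=(1-\zeta)g$. Then $g'=2(f-g)$ and
$e^{2y}g\to0$ as $y\to-\infty$, so $g$ and $f$ are related as above. For small
$\theta$ we have $2\zeta^2-\theta\zeta\le\theta$, so \eqref{e:ric} gives
$\cA\psi\le(1-\theta)\psi$ outside $[0,1]$. Also $\cA\psi$ is bounded on $[0,1]$,
and $f\to\infty$ at both ends. Proposition~\ref{p:low} yields
$\lambda=1>\lambda_\infty$, and Theorem~\ref{t:main} applies.

\textbf{(2) Necessity: preparation.} By Theorem~\ref{t:main}, \eqref{I} holds and
$\lambda_\infty<\lambda=1$. By Proposition~\ref{p:reg}, $\wh\mu(1)=1$ and
$\wh\mu(1-\theta)<\infty$ for some $\theta\in(0,1)$. Lemma~\ref{l:comp} with
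$S=\{o\}$ gives $\varphi_1\le\xi$. Applied to $\xi-\varphi_1$ with $S=\emptyset$,
it gives $T_t(\xi-\varphi_1)(o)=0$ for all $t$. Hence $\varphi_1=\xi$.

Take $\psi=\varphi_{1-\theta}$. Then $f\ge1$, and \eqref{e:ric} vanishes a.e. For
$y<y'<0$ we have $\varphi_q(y)=\wh F_{yy'}(q)\varphi_q(y')$. Since
$\wh F_{yy'}(1-\theta)\ge\wh F_{yy'}(1)$, the function $f$ is non-increasing on
$(-\infty,0)$.

\textbf{(3) Necessity near $0$.} On $(-\infty,0)$ we thus have $0\le\zeta<1$ and
$\zeta'\ge\theta-(2+\theta)\zeta$. Integrating from $-\infty$ gives
$\zeta\ge\theta/(2+\theta)$. Further,
\[
 (\ln\zeta)'=K-2-\theta+2\zeta+\theta/\zeta\ge K-2+\delta,
 \qquad\delta=2\sqrt{2\theta}-\theta>0.
\]
As $\ln\zeta$ is bounded, the first line of \eqref{e:avg} follows.

\textbf{(4) Necessity near infinity.} Put $w(y)=\exp\int_0^y(2-K)$ and
$W=e^{\theta y}w$. On $(0,\infty)$, the vanishing of \eqref{e:ric} can be written
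in either of the forms
\[
 (wg')'=-2\theta wf,\qquad (Wg')'=-2\theta Wg .
\]
Suppose that $g'(y_1)\le0$ for some $y_1>0$. Since $w'\le2w$ and $f\ge1$, the
first form gives $g'\le-2\theta e^{-2}$ beyond $y_1+1$, contradicting $g>0$. So
$g'>0$, and $j=Wg'$ is positive and decreasing. Therefore
$j(y)\ge2\theta g(y)\int_y^\infty W$ and $g(y)\ge j(y)\int_0^y1/W$. Together these
give
\[
 2\theta\int_0^y\frac1W\int_y^\infty W\le1,\qquad y>0.
\]
Since $W'\le3W$, we have $\int_y^{y+1}1/W\ge e^{-3}/W(y)$ and
$\int_{y'-1}^{y'}W\ge e^{-3}W(y')$. Thus $W(y')/W(y)\le e^6/(2\theta)$ for
$y'\ge y+2$, while $W(y')/W(y)\le e^6$ for $y\le y'\le y+2$. This is the second
line of \eqref{e:avg}. \qed

\begin{remark}\label{r:ex}
In the same model, let $K=2$ for $x\in[1,e^5]$ and $K=1/2$ elsewhere. As
$\cA1=K$, we have $\lambda_\infty\le1/2$. If $\lambda\le3/4$, then \eqref{e:ric}
with $\theta=1/4$ would give a finite solution of
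$\zeta'\ge2\zeta^2-\zeta/4+1/4$ on $[0,5]$. This is impossible, because
$\int_\R\dd\zeta/(2\zeta^2-\zeta/4+1/4)=8\pi/\sqrt{31}<5$. So \eqref{e:conv} holds
with $\psi=1$, although $\lim_{x\to\infty}K(x)<2$. By Proposition~\ref{p:crit},
$3/4<\lambda<1$.
\end{remark}

\subsection{Proof of Proposition~\ref{p:delay}}\label{s:pdelay}

By \eqref{e:path}, the image of the path measure under the delay $D$ is
absolutely continuous with respect to $\sum_{n\ge0}\Pi^{*n}$. In particular,
\begin{equation}\label{e:ac}
 U_{xz}\ll\delta_{z-x}*\sum_{n\ge0}\Pi^{*n}.
\end{equation}
Now $U_{oo}$ is equivalent to $\sum_{n\ge1}\tilde\mu^{*n}$. So if $\tilde\mu$ is
spread out, then so is $\Pi$. Convergence of $e^{i\theta_nt}$ to $1$ in measure
passes to convolutions, to countable mixtures and to absolutely continuous finite
measures. It therefore passes from $\Pi$ to $\tilde\mu$.

For the converse, let $a<o<b$, and let $\Pi_{ab}$ be the part of $\Pi$ coming from
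jumps with $a<y<x<b$. These measures increase to $\Pi$ as $(a,b)$ increases to $E$.
Consider the following loops:
\begin{itemize}
\item flow from $o$ to $b$, and follow any path from $b$ to $a$;
\item go from $a$ to $b$, either by the flow or with one jump inside $(a,b)$;
\item follow any path from $b$ to $a$, and flow to $o$.
\end{itemize}
Let $\sigma$ be a probability measure equivalent to
$\delta_{2(b-a)}*U_{ba}*U_{ba}$, which is non-zero by Lemma~\ref{l:malthus}. The
two kinds of loop show that
\[
 \sigma\ll U_{oo},\qquad \sigma*\Pi_{ab}\ll U_{oo}.
\]

If $\Pi^{*n}$ is not singular, then neither is $\Pi_{ab}^{*n}$ for large $(a,b)$.
As $\sigma^{*n}*\Pi_{ab}^{*n}\ll U_{oo}^{*n}\ll U_{oo}$, the measure $U_{oo}$ is
not singular, and $\tilde\mu$ is spread out. If $e^{i\theta_nt}\to1$ in
$\tilde\mu$-measure, the same holds for $\sigma$ and for $\sigma*\Pi_{ab}$. Taking
Fourier transforms, it holds for each $\Pi_{ab}$, and so for $\Pi$.

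The constant sequence $\theta_n=2\pi/d$ gives the lattice statement. Finally,
Cram\'er's condition fails if and only if $e^{i\theta_nt}\to1$ in measure for some
$\theta_n\to\infty$. Indeed, if it fails, then $e^{i\theta_nt}$ converges in
measure to a constant along some sequence $\theta_n\to\infty$, and we may take
differences along a sparse subsequence. \qed

\subsection{Proof of Proposition~\ref{p:reg}}\label{s:preg}

\textbf{(1) A fine grid.} Let $\cA\psi\le q\psi$ outside $[a,b]$, with
$o\in[a,b]$. The function $\beta=((\cA\psi-q\psi)_++k\psi)/\psi$ is integrable on
$[a,b]$. Choose $S=\{a=z_0<\dots<z_n=b\}$, containing $o$, such that
$\int_{z_i}^{z_{i+1}}\beta\le\ln2$ for each $i$. Put
$\chi(x)=\exp(-\int_{z_i}^x\beta)$ on $[z_i,z_{i+1})$, and $\chi=1$ outside
$[a,b)$. Then $1/2\le\chi\le1$, so $1-\chi\le\chi$. On $[a,b)$,
\[
 \cA(\chi\psi)\le\chi\cA\psi+(1-\chi)k\psi-\beta\chi\psi
 \le\chi(\cA\psi+k\psi-\beta\psi)\le q\chi\psi .
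\]
Outside $[a,b)$ we have $\cA(\chi\psi)\le\cA\psi\le q\chi\psi$. Lemma~\ref{l:comp}
now gives $T^S_t\psi\le2e^{qt}\psi$ and
$\sum_z\psi(z)\wh H^S_{xz}(q)\le2\psi(x)$. This proves (i).

\textbf{(2) Reduction to one point.} For $r\ge q$, the matrix $\wh M(r)$ is finite,
and it is irreducible by Lemma~\ref{l:malthus}(i). Its spectral radius
$\varrho(r)$ is continuous in $r$ and tends to $0$ at infinity. By irreducibility,
$\varrho(r)<1$ if and only if $\wh V_{oo}(r)=\sum_{n\ge0}\wh\mu(r)^n$ is finite.
Lemma~\ref{l:malthus}(iii) therefore gives $\lambda<\infty$ and
$\varrho(\lambda)=1$.

Let $M'$ be the restriction of $M$ to $S'=S\setminus\{o\}$, and put
$V'=\sum_{n\ge0}M'^{*n}$. A proper principal submatrix of an irreducible
non-negative matrix has strictly smaller spectral radius. By continuity,
$\wh V'(r)$ is finite for some $r\in(q,\lambda)$. Cutting at the passages through
$S'$ gives
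\[
 T^o_t(x,\cdot)=T^S_t(x,\cdot)+\sum_{z,z'\in S'}\bigl(H^S_{xz}*V'_{zz'}*T^S_\bullet(z',\cdot)\bigr)(t),
 \qquad
 F_{xo}=H^S_{xo}+\sum_{z,z'\in S'}H^S_{xz}*V'_{zz'}*M_{z'o}.
\]
With step (1), this gives $T^o_t\psi\le Ce^{rt}\psi$ and
$\wh F_{xo}(r)\le C\psi(x)$. In particular $\wh\mu$ is finite and continuous near
$\lambda$, so $\wh\mu(\lambda)=1$. \qed

\subsection{Proof of Proposition~\ref{p:low}}\label{s:plow}

If $\lambda<q_2$, there are $q\in(q_1,q_2)$ and $\chi\in\cW$ with
$\cA\chi\le q\chi$. Take $\eps>0$ so small that $\xi-\eps\psi$ is positive
somewhere and $2\eps C\le(q_2-q)\min_L\xi$. Then $(\xi-\eps\psi)/\chi$ attains a
maximum $\kappa>0$, at $x_*$ say. The function $\eta=\kappa\chi+\eps\psi-\xi$ is
non-negative, vanishes at $x_*$, and satisfies $\cA\eta\le q\eta-(q_2-q)\xi/2$.
Hence $\eta'\le(K+q)\eta-(q_2-q)\xi/2<0$ a.e.\ near $x_*$. So $\eta$ is negative
just to the right of $x_*$, a contradiction. \qed

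\subsection{Proof of Theorem~\ref{t:main}}

\textbf{(1) (a) implies (b).} Let $\psi\in\cW$ satisfy $\cA\psi\le q\psi$ outside
a compact set, with $q<\lambda$. Take $r<\lambda$ from Proposition~\ref{p:reg}(ii).
By Proposition~\ref{p:delay}, some $\mu^{*n}$ is not singular. As
$\wh\mu(\lambda)=1$, the Laplace transform of its singular part is less than $1$
at $\lambda$. By continuity, we may increase $r<\lambda$ so that this also holds
at $r$. Proposition~\ref{p:exp}, with $S=\{o\}$, gives an expansion of some order
less than $\lambda$.

By \eqref{e:dec}, the Laplace transform of $T_tf(x)$ is the sum of a function
holomorphic in $\re w>r$ and of
\[
 \frac{\wh F_{xo}(w)\Psi_f(w)}{1-\wh\mu(w)}.
\]
Since $\mu^{*n}$ is not singular, $|\wh\mu(w)|<1$ when $\re w\ge\lambda$ and
$w\ne\lambda$. So the only possible pole in $\re w\ge\lambda$ is a simple one at
$\lambda$, with residue $\varphi(x)m(f)$ as in \eqref{e:eig}. The terms of the
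expansion with $\re w_j\ge\lambda$ must therefore add up to
$e^{\lambda t}\varphi(x)m(f)$. The other terms are finite in number and can be
absorbed in the remainder. This is \eqref{e:conv} with $\rho=\lambda$.

\textbf{(2) (b) implies (c).} Only \eqref{I} needs proof. Let $a\in E$. As $m$ has
full support, $T_t(a,\cdot)$ charges $(\inf E,a)$ for large $t$. A path from $a$
can end there only by jumping across $a$, so \eqref{I} holds. Note also that
letting $u\to\infty$ in $T_{t+u}=T_tT_u=T_uT_t$ gives
$T_t\varphi=e^{\rho t}\varphi$ and $mT_t=e^{\rho t}m$.

\textbf{(3) (c) implies that $\Pi$ is spread out.} Otherwise, some Lebesgue-null
Borel set $Z$ carries all the $\Pi^{*n}$, $n\ge0$. Then $T_t(x,\cdot)$ is carried
by $x+t-Z$. By Fubini's theorem, $m(x+t-Z)=0$ for a.e.\ $t$. For such $t$ and
$B=J\setminus(x+t-Z)$, (c) gives $\varphi(x)m(J)\le Ce^{-\gamma t}$, which is false
for large $t$.

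\textbf{(4) (c) implies $\lambda_\infty<\lambda$.} Lemma~\ref{l:malthus}(iii)
gives $\lambda=\rho$. On the bounded Borel functions on $J$, consider the operator
$\Phi(w)=\int_0^\infty e^{-wt}\1_JT_t\1_J\,\dd t$, for $\re w>\lambda$. By (c),
\[
 \Phi(w)=\frac{\varphi\otimes m}{w-\lambda}+\Phi_0(w),
\]
where $\Phi_0$ is bounded and holomorphic in $\re w>\lambda-\gamma/2$. Define
$\Phi_\eps$ like $\Phi$, with $K+\eps\1_J$ in place of $K$. Along each path,
\[
 1-e^{-\eps\int_0^t\1_J(X_v)\dd v}=\eps\int_0^t\1_J(X_u)e^{-\eps\int_u^t\1_J(X_v)\dd v}\,\dd u .
\]
Hence $\Phi=\Phi_\eps+\eps\Phi\Phi_\eps$, that is,
$(I+\eps\Phi)(I-\eps\Phi_\eps)=I$.

For small $\eps>0$, the operator $Q(w)=(I+\eps\Phi_0(w))^{-1}$ is holomorphic near
$\lambda$, and $m(Q(\lambda)\varphi)\ne0$. Inverting the rank-one perturbation, we
find that for $w$ near $\lambda$ with $\re w>\lambda$,
\[
 I-\eps\Phi_\eps(w)=Q(w)-\frac{\eps\,Q(w)\varphi\otimes mQ(w)}{w-\lambda+\eps\,m(Q(w)\varphi)} .
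\]
The right-hand side is holomorphic in a neighbourhood of $\lambda$.

Fix $x\in J$. The function $\Phi_\eps(w)\1_J(x)$ is the Laplace transform of a
non-negative function. By Landau's theorem, such a transform is singular at its
abscissa of convergence \cite[Chapter~II, \S5]{Wid}. So it converges at some
$r<\lambda$. Lemma~\ref{l:malthus}(ii), for the coefficient $K+\eps\1_J$, gives
$\psi\in\cW$ with $\cA\psi\le r\psi+\eps\1_J\psi$. Thus
$\lambda_\infty\le r<\lambda$. \qed

\subsection{Proof of Theorem~\ref{t:ess}}

\textbf{(1) The upper bound.} Let $q>\max(q_0,\lambda_{\rm s})$, and take $S$ from
Proposition~\ref{p:reg}(i). The singular parts of the $M^{*n}$ add up to that of
$V$, which has finite $\|\cdot\|_q$-norm. So their norms tend to $0$, and
Proposition~\ref{p:exp} gives expansions of every order greater than $q$. If $\Pi$
is absolutely continuous, then by \eqref{e:ac} the singular part of $U_{xz}$ is at
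most one atom, and $\lambda_{\rm s}=-\infty$.

In the next two steps, suppose that $T$ has an expansion of order $q$ in some
weight $\psi$, and let $q'>q$.

\textbf{(2) $\lambda_\infty\le q'$.} Let $L_n$ be compact intervals increasing to
$E$, and let $T^n$ be the semigroup with $K+n\1_{L_n}$ in place of $K$. Each path
stays in a compact set. So $T^n_1\psi\to0$ pointwise by dominated convergence,
while $T^n_1\psi\le T_1\psi\le C\psi$. It follows that $m_j(T_1^n\psi)\to0$ for
each $j$. For fixed $t$, the expansion then gives
\[
 \limsup_{n\to\infty}\|T^n_{t+1}\psi\|_\psi\le\limsup_{n\to\infty}\|T_tT^n_1\psi\|_\psi\le Ce^{qt},
\]
with $C$ independent of $t$. Choosing first $t$ and then $n$ large, we get
$T^n_{t+1}\psi\le e^{q'(t+1)}\psi$. Hence $T^n_u\psi\le Ce^{q'u}\psi$ for all
$u\ge0$. By Lemma~\ref{l:malthus}(iii), the modified equation has Malthus exponent
at most $q'$. It agrees with the original one outside $L_n$, so
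$\lambda_\infty\le q'$.

\textbf{(3) $\lambda_{\rm s}\le q'$.} Let $\sigma$ be the singular part of
$U_{xz}$, and let $Z$ be a null set carrying it. Put $B_t=(z+t-Z)\cap[z,z+1]$. The
paths which pass $z$ at a time $u\in(t-1,t]\cap Z$ and do not jump afterwards end
in $B_t$. Hence $\sigma((t-1,t])\le CT_t(x,B_t)$. By Fubini's theorem,
$|m_j|(B_t)=0$ for all $j$ and a.e.\ $t$. For these $t$, the expansion gives
$\sigma((t-1,t])\le Ce^{qt}$. Therefore $\wh\sigma(q')<\infty$. \qed

\subsection{Proof of Theorem~\ref{t:weak}}

Take $\varphi$ and $m$ from \eqref{e:eig}, and $r<\lambda$ from
Proposition~\ref{p:reg}(ii). The probability measure
$\tilde\mu=e^{-\lambda t}\mu(\dd t)$ has mean $\bar\tau$ and an exponential
moment. Let $\tilde V=\sum_{n\ge0}\tilde\mu^{*n}$ and
$Z(t)=e^{-\lambda t}T^o_tf(o)\1_{t\ge0}$. For $|f|\le\psi$, \eqref{e:dec} and
\eqref{e:taboo} give
\begin{equation}\label{e:ren}
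 e^{-\lambda t}T_tf(x)=\int e^{-\lambda u}F_{xo}(\dd u)\,(\tilde V*Z)(t-u)
 +O\bigl(e^{(r-\lambda)t}\psi(x)\bigr).
\end{equation}
Since $\wh F_{xo}(r)\le C\psi(x)$, it suffices for the direct statements to study
$\tilde V*Z$. We use three classical results on a law $\tilde\mu$ on $(0,\infty)$
with an exponential moment.
\begin{itemize}
\item If it is not lattice, then $\tilde V*Z(t)\to\bar\tau^{-1}\int Z$ for every
directly Riemann integrable $Z$ \cite[Chapter~XI]{Fel}.
\item Under Cram\'er's condition, $\tilde V([0,t])=t/\bar\tau+b+O(e^{-\gamma t})$
for some $b$ and some $\gamma>0$ \cite{St65}.
\item If it has span $d$, then $\tilde V(\{jd\})=d/\bar\tau+O(e^{-\gamma j})$ for
some $\gamma>0$ \cite{Ken}.
\end{itemize}
Proposition~\ref{p:delay} tells us which of these apply.

\textbf{(1) $Z$ has bounded variation.} Let $f$ be Lipschitz, with support in a
compact interval $J$, and let $r'\in(r,\lambda)$. Cutting at the last jump, we
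write $T^o_tf(o)=\int\nu(\dd u,\dd y)\,h_y(t-u)$. Here $\nu$ is the measure of the
time and landing point of that jump, plus $\delta_{(0,o)}$, and
\[
 h_y(v)=\1\{v\ge0,\ o\notin(y,y+v]\}\,e_0(y,y+v)f(y+v).
\]
The function $e^{-r'v}h_y(v)$ has compact support, so its jump at $0$ is bounded
by the rest of its variation. Its total variation is therefore at most
\[
 C\int_0^\infty\1\{o\notin(y,y+v]\}\,e_{r'}(y,y+v)\1_J(y+v)\,\dd v
 +C\1_{y<o}\,e_{r'}(y,o).
\]
Integrating against $e^{-r'u}\nu(\dd u,\dd y)$, we see that $e^{-r't}T^o_tf(o)$ has
variation at most $C(\Psi_{\1_J}(r')+\wh\mu(r'))<\infty$. Hence
$\int e^{\eta t}|\dd Z(t)|<\infty$ for some $\eta>0$.

\textbf{(2) Sufficiency in (i) and (ii).} For such $f$, the function $Z$ is
integrable and of bounded variation, hence directly Riemann integrable. Moreover
$\bar\tau^{-1}\int Z=m(f)$. This gives the convergence in (i) for Lipschitz $f$,
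and uniform approximation extends it to continuous $f$.

Under Cram\'er's condition, write $\tilde V*Z(t)=\int\tilde V([0,t-u])\,\dd Z(u)$.
Stone's estimate holds trivially for negative arguments too. Since $\int\dd Z=0$
and $-\int u\,\dd Z(u)=\int Z$, we obtain $\tilde V*Z(t)=m(f)+O(e^{-\gamma t})$ on
$\R$, with $\gamma>0$ independent of $f$. Now use \eqref{e:ren}.

\textbf{(3) The lattice case.} For $|f|\le\psi$ we have
$|Z(t)|\le Ce^{(r-\lambda)t}$. Kendall's estimate gives, uniformly in $f$ and for
all real $t$,
\[
 \tilde V*Z(t)=m_{o+t}(f)+O(e^{-\gamma t}),\qquad
 m_y(f):=\frac d{\bar\tau}\sum_{j\in\Z}Z(y-o-jd).
\]
The delay lies in $d\Z$. So $m_y$ is carried by $y+d\Z$, and $F_{xo}$ by
$o-x+d\Z$. The average of $m_y$ over a period is $m$, and \eqref{e:ren} yields
(iii).

Also, $T_t(fe^{2\pi i\cdot/d})(x)=e^{2\pi i(x+t)/d}T_tf(x)$. When $m(f)\neq0$, the
convergence in (i) cannot hold for both of these test functions. This proves
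necessity in (i).

\textbf{(4) Necessity in (ii).} If Cram\'er's condition fails, there are
$\theta_n\to\infty$ with $e^{i\theta_nt}\to1$ in $\Pi$-measure and in
$\tilde\mu$-measure. Then $\wh\mu(w+i\theta_n)\to\wh\mu(w)$ locally uniformly in
$\re w>r$. By Hurwitz's theorem, $1-\wh\mu$ has zeros $w_n$ with
$w_n-i\theta_n\to\lambda$.

Fix a compactly supported Lipschitz $f\ge0$ with $f\neq0$, and put
$f_n(y)=f(y)e^{i\theta_ny}$. On a path from $o$ we have
$f_n(X_t)=f(X_t)e^{i\theta_n(o+t-D)}$. By dominated convergence,
$e^{-i\theta_no}\Psi_{f_n}(w_n)\to\Psi_f(\lambda)>0$. The Laplace transform of
$T_tf_n(o)$ is $\Psi_{f_n}/(1-\wh\mu)$, so for large $n$ it has a pole at
$w_n\ne\lambda$. As $\re w_n\to\lambda$, no $\gamma>0$ can serve for all the
$f_n$. \qed

\appendix
\section{Appendix: proof of Proposition~\ref{p:exp}}

\textbf{(1) Splitting the renewal measure.} Approximate the density of the
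absolutely continuous part of $M^{*n}$ in $L^1(e^{-qt}\dd t)$. This lets us write
$M^{*n}=\alpha+\beta$, where $\|\beta\|_q<1$ and the entries of $\alpha$ have smooth
densities with compact support in $(0,\infty)$. Put
\[
 B=\sum_{j\ge0}\beta^{*j},\qquad \Gamma=\alpha*B,\qquad
 Y=\sum_{j\ge1}\Gamma^{*j},\qquad G=\sum_{j<n}M^{*j}*B.
\]
Then $\|G\|_q<\infty$. For large $\re w$ we have
$I-\wh M^n=(I-\wh\Gamma)(I-\wh\beta)$, and so
\[
 V=G*(\delta_0I+Y).
\]

\textbf{(2) Inversion.} The matrix $\wh\Gamma=\wh\alpha\wh B$ is holomorphic in
$\re w>q$, and is $O(|w|^{-2})$ there as $|w|\to\infty$. So
$\wh Y=\wh\Gamma(I-\wh\Gamma)^{-1}$ is meromorphic and $O(|w|^{-2})$ at infinity.
It has finitely many poles in each half-plane $\re w\ge q+\eps$.

Choose $q''\in(q,q')$ such that no pole lies on the line $\re w=q''$, and move the
contour of Laplace inversion to this line. We find that $Y$ has a density
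$Y_0(t)+O(e^{q''t})$ on $t\ge0$, where $Y_0$ is an exponential polynomial whose
exponents have real part greater than $q''$. For $t<0$ we then have
$Y_0(t)=O(e^{q''t})$. Hence
\begin{equation}\label{e:Y}
 |Y(t)\1_{t\ge0}-Y_0(t)|\le Ce^{q''t},\qquad t\in\R.
\end{equation}

\textbf{(3) Conclusion.} Let $\tilde H_x=H^S_{x\cdot}*G$, a row vector of signed
measures. By \eqref{e:taboo}, $\int e^{-qu}|\tilde H_x|(\dd u)\le C\psi(x)$. Regard
$T^S_vf$ as a column vector indexed by $S$; for $|f|\le\psi$, its entries are at
most $Ce^{qv}$. By \eqref{e:dec},
\[
 T_tf(x)=T^S_tf(x)+\int_{(0,t]}\tilde H_x(\dd u)\,T^S_{t-u}f
 +\int\tilde H_x(\dd u)\int_0^\infty Y(t-u-v)\1_{u+v\le t}\,T^S_vf\,\dd v .
\]
The first two terms are $O(e^{qt}\psi(x))$. By \eqref{e:Y} and $q''>q$, replacing
$Y(t-u-v)\1_{u+v\le t}$ by $Y_0(t-u-v)$ changes the third by $O(e^{q''t}\psi(x))$.
What remains is a finite linear combination of terms
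\[
 t^{i}e^{wt}\int u^{j}e^{-wu}\,\tilde H_{xz}(\dd u)\int_0^\infty v^{l}e^{-wv}\,T^S_vf(z')\,\dd v,
 \qquad \re w>q''.
\]
The first integral is $O(\psi(x))$. The second is the integral of $f$ against a
complex measure whose total variation integrates $\psi$. This is an expansion of
order $q''$, and hence of order $q'$. \qed

\end{document}
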